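\documentclass[aps,prl,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\renewcommand{\vec}[1]{{\mathbf #1}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vs}{\varsigma}

\title{Mesoscopic correlations in dynamic speckle patterns to all orders in path crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the long-range intensity correlation of a pulse transmitted through a diffusive
waveguide of large conductance, to all orders in the number of path crossings. The known linear
and cubic growth laws are the first terms of two scaling functions of $t/t_q$, where $t_q$ is the
geometric mean of the diffusion and Heisenberg times. For broken time-reversal symmetry we obtain
both functions in closed form. With or without this symmetry, they merge at $t\gg t_q$ and grow
exponentially in $t^2$, and the $n$th cumulant of the total transmission at time $t$ is fixed by
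the mean transmission at time $nt$.
\end{abstract}

\maketitle

A pulse sent through a disordered waveguide leaves it with a wide distribution of delays, and the
longer the delay, the more the signal is affected by interference. Two times bound this
evolution. For length $L$, cross-section $A$, diffusion constant $D$ and density of states $\nu$,
they are the diffusion time $t_D=L^2/\pi^2D$ and the Heisenberg time $t_H=2\pi\nu AL=\pi^2gt_D$,
where $g\gg1$ is the dimensionless conductance. The mean intensity departs from exponential decay
at the intermediate time \cite{casati97,frahm97,mirlin00}
\begin{equation}
t_q=\sqrt{t_Dt_H}=\pi\sqrt g\,t_D .
\end{equation}
Frahm \cite{frahm97} found the whole crossover: $\langle I(t)\rangle\propto e^{-t/t_D}P(\tau)$,
with $\tau=t/t_q$. Let $\beta=1$ denote preserved and $\beta=2$ broken time-reversal symmetry.
In our variables his functions are
\begin{equation}
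P_{\beta=1}(\tau)=\int_{-1/2}^{1/2}\frac{x+\frac12}{x+1}\,e^{x\tau^2}\dd x
+\int_{1/2}^{1}\frac{e^{x\tau^2}\,\dd x}{(1+x)\sqrt{2-2x}},
\qquad
P_{\beta=2}(\tau)=\frac{\sinh(\tau^2/2)}{\tau^2/2}.
\label{mean}
\end{equation}
At large $\tau$ they behave as $\sqrt{\pi/8}\,e^{\tau^2}/\tau$ and $e^{\tau^2/2}/\tau^2$,
respectively.

Much less is known about the speckle pattern. The normalized correlation function of its intensity
has the form
\begin{equation}
C(\Delta\vec r,t)=F(\Delta\vec r)+[1+F(\Delta\vec r)]\,[C_2(t)+C_3(t)],
\label{cdef}
\end{equation}
where $F$ is the squared modulus of the normalized field correlation. The long-range term $C_2$
survives at distant detectors. The infinite-range term $C_3$ also survives a change of the
incident mode \cite{feng88,akker07}. Chabanov, Hu and Genack \cite{chabanov04} observed that the
correlation grows with delay. Skipetrov \cite{skip04} explained this by a single crossing of wave
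paths, found that $C_2$ is linear in $t$, and proposed that this law holds for all $t\ll t_H$.
Cherroret {\em et al.} \cite{cherroret09} then found $C_3\propto t^3$ from two crossings and
noticed that $C_3$ overtakes $C_2$ at $t\sim t_q$. At that time, however, every number of
crossings contributes equally. To our knowledge this series has not been summed.

In this Letter we sum it in the limit $g\to\infty$ at fixed $\tau$ and fixed ratio of the pulse
duration to $t_D$. The result is
\begin{equation}
C_j(t)=\frac{t_c}{t_q}\,\frac{W_j(\tau)}{P(\tau)^2},\qquad j=2,3,
\label{main}
\end{equation}
where the pulse enters only through a coherence time $t_c$. The functions $W_j$ are power series
with nonnegative coefficients that converge for all $\tau$. Their first terms reproduce the growth
laws of Refs.\ \cite{skip04,cherroret09}. For $\beta=2$ we reduce them to single integrals of
elementary functions, Eqs.\ (\ref{w2}) and (\ref{w3}). For both symmetry classes we show that
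\begin{equation}
C_2(t)\simeq C_3(t)\simeq\frac{\beta t_c}{4t}\,\frac{P(2\tau)}{P(\tau)^2},\qquad\tau\gg1,
\label{main2}
\end{equation}
which grows as $\exp(2\tau^2/\beta)$, up to a power of $\tau$. Equation (\ref{cumul}) extends
this relation to all cumulants. Our first step, the reduction to a sum over chord diagrams, is a
term-by-term limit of the usual diffuson expansion. The analysis of that sum involves no further
approximation.

Consider a quasi-1D waveguide with open ends, much longer than the mean free path. Products of
transmission amplitudes at frequencies $\omega_i$ and conjugate amplitudes at frequencies
$\omega_j'$ are generated by the replicated $\sigma$ model \cite{wegner79}. In square-root
coordinates its action is
\begin{equation}
S=\frac{\beta t_H}{2L}\int_0^L\!\dd z\,\Big\{D\Big[\tr\partial_z\tilde B\,\partial_z\tilde B^\dagger
-\tfrac12\tr\big(\partial_z(BB^\dagger)\big)^2-\tfrac12\tr\big(\partial_z(B^\dagger B)\big)^2\Big]
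-i\tr\omega BB^\dagger+i\tr\omega'B^\dagger B\Big\}.
\end{equation}
Here $\tilde B=B(1+B^\dagger B)^{1/2}$, and $\omega,\omega'$ are diagonal matrices of frequencies.
The matrix $B$ is real for $\beta=1$ and complex for $\beta=2$, and it vanishes at $z=0,L$. Its
rows label retarded amplitudes and its columns advanced ones. At each end of the sample one sums
over all ways of pairing retarded with advanced amplitudes in the same channel, and the pair
$(i,j)$ inserts a current proportional to $\partial_zB_{ij}$ or its conjugate. Diagrams with closed
index loops vanish in the replica limit. On the lowest diffusion mode,
$B=(2/t_H)^{1/2}\sin(\pi z/L)\,b$, the action becomes
\begin{equation}
S=\frac\beta2\Big[\frac{\tr bb^\dagger}{t_D}-i\tr\omega bb^\dagger+i\tr\omega'b^\dagger b
-\frac{\tr(bb^\dagger)^2}{2t_q^2}+\dots\Big].
\label{quartic}
\end{equation}

Only the terms displayed in Eq.\ (\ref{quartic}) survive our limit. To see this, take a diagram
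for $n$ retarded and $n$ advanced amplitudes, with vertices of degrees $2r_1,2r_2,\dots$. It has
$n+\sum r_i$ diffusons and carries a factor $\prod g^{1-r_i}$. Regard the $2n$ amplitudes as the
nodes of a bipartite graph and the diffusons as its edges. If the graph is connected, fixing the
$2n$ delays leaves $\sum r_i-n+1$ diffuson durations free. Relative to the $n$th power of the
classical mean, the diagram is thus of order
\begin{equation}
(t_D/t)^{n-1}\prod_i(t/t_D)^{r_i}g^{1-r_i}\sim(t_D/t)^{n-1}\prod_i\tau^{r_i}g^{1-r_i/2}.
\label{count}
\end{equation}
Each vertex beyond the quartic one costs at least $g^{-1/2}$.

A diffuson in a higher mode lasts only a time of order $t_D$. This removes one free duration, and
also costs $g^{-1/2}$, unless the diffuson is a bridge (an edge whose removal disconnects the
graph). But a connected diagram made of quartic vertices has no bridge. Indeed, the four legs of a
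vertex form a closed walk in the graph, so a bridge would have both ends on one vertex. Joining
adjacent legs closes an index loop. Joining opposite legs gives all four legs the same pair of
indices, so that the edge has a parallel one. Higher modes can therefore be dropped.

We now decouple the quartic term by a Gaussian matrix $\Phi$ with
$\langle\Phi_{ij}\Phi_{kl}\rangle=\delta_{il}\delta_{jk}+(2-\beta)\delta_{ik}\delta_{jl}$, and
measure time in units of $t_q$. Apart from the classical decay, an advanced amplitude of duration
$s$ is represented by $e^{sM}$, where $M=E+\Phi$ and $E=i\omega t_q$. Wick's theorem then gives the
following rule. Draw $n$ lines of lengths $s_1,\dots,s_n$, with sum $T$. Join pairs of points by
chords, integrating over their positions with unit weight. At each chord, cut the lines and
reconnect them crosswise. This can be done in one way for $\beta=2$, and in two ways, straight or
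twisted, for $\beta=1$. Keep the diagram only if no closed loop is left at the end. The $n$ new
lines are the retarded paths. Rules of this kind are familiar from the replica limit of Gaussian
matrices \cite{brezin07} and from the semiclassical theory of the mean decay \cite{waltner08}.

We call a {\em state} a pairing of the $2n$ endpoints together with the lengths of the $n$ lines.
Let $W$ be the weight of connected diagrams leading from one state to another, as a density in
$n-1$ of the final lengths. For $n=1$ the total weight is $P(T)$. For $n=2$ and all four lengths
equal to $\tau$, we write $W_3(\tau)$ if the pairing is unchanged and $W_2(\tau)$ if the two outputs
are exchanged.

These series converge. The total weight of all configurations of $k$ chords is $\bar k^k/k!$, with
$\bar k=T^2/\beta$. For a given connected diagram, the $k_j$ segments of line $j$ are uniform on a
simplex. Choose a spanning tree of the bipartite graph, with $d_j$ edges at line $j$, so that
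$\sum(d_j-1)=n-1$. When the other segments are fixed, these $d_j$ segments, of total length $y_j$,
have density $(d_j-1)!/y_j^{d_j-1}$. Together they map to the final lengths with unit Jacobian.
Averaging over $y_j$ gives $(k_j-1)!/[(k_j-d_j)!\,s_j^{d_j-1}]$. Hence
\begin{equation}
\text{probability density of the final lengths}\ \le\ \big[(2k+n)/\min\nolimits_js_j\big]^{n-1},
\label{bound}
\end{equation}
and the sum over $k$ is finite. Since there are no bridges, the density is also continuous.

The pulse $\psi_0(t)$ is short on the scale $t_q$, so $W$ may be taken at equal lengths. The only
rapidly varying factors are the classical decay and the delta function that equates the total
retarded and advanced delays. Let $S_0(\omega)$ be the power spectrum of $\psi_0(t)e^{t/2t_D}$,
normalized by $\int S_0\,\dd\omega=2\pi$. Integration over the emission times gives the factor
\begin{equation}
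\theta_n=\int\frac{\dd\omega}{2\pi}\,S_0(\omega)^n,\qquad t_c\equiv\theta_2 .
\end{equation}
For $n=2$ the sum over channel pairings yields Eqs.\ (\ref{cdef}) and (\ref{main}). For the total
transmission $\mathcal T$ of one incident mode, normalized to its mean, the cumulants are
\begin{equation}
\langle\mathcal T^n\rangle_c=\frac{\theta_n}{t_q^{n-1}P(\tau)^n}\sum W,
\label{cumdef}
\end{equation}
where the sum runs over the $n!$ pairings of inputs with outputs. Uniform absorption with time
$t_a$ only replaces $1/t_D$ by $1/t_D+1/t_a$ in the definition of $S_0$.

The first terms are easily found by adding $k$ chords one at a time and dividing by $k!$. Take
$\beta=1$ and $\tau=1$, so that two lines have lengths $u$ and $2-u$. A chord between the lines
($K$) leads to each of the two other pairings, with density $\min(u,2-u,w,2-w)$ for the new length
$w$. A twisted chord on one line ($U$) leaves the state unchanged and has weight $1+(1-u)^2$. A
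line of length $u$ emits a loop of length $l$ with density $u-l$, and absorbs one with weight
$2ul$. For each route through the three pairings, the sequence $KK$ gives $2/3$ and $KKK$ gives
$8/15$, while the three orderings of $KKU$ give $31/15$. The orderings of $KU$ and $KUU$ give 2 and
3. A step $K$ before or after an emission and absorption gives $4/3$, and between them $2/5$. To
this order, connected terms without $K$ vanish at equal lengths. Thus
\begin{align}
W_2&=\tau+\frac{\tau^3}{2!}\Big(\frac23+2\Big)
+\frac{\tau^5}{3!}\Big(3\cdot\frac8{15}+\frac{31}{15}+3+\frac43+\frac25\Big)+\dots
=\tau+\frac43\tau^3+\frac75\tau^5+\dots,
\nonumber\\
W_3&=\frac{\tau^3}{2!}\,2\cdot\frac23+\frac{\tau^5}{3!}\Big(2\cdot\frac8{15}+2\cdot\frac{31}{15}\Big)+\dots
=\frac23\tau^3+\frac{13}{15}\tau^5+\dots .
\label{series}
\end{align}
For $\beta=2$ there are only two pairings, $U$ is absent, and the absorption weight is $ul$. Then
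$W_3=\tau^3/3+\dots$, and the coefficient of $\tau^5$ in $W_2$ is $(8/15+2/3+1/5)/3!=7/30$.

Let us now sum all orders for $\beta=2$. The idea is to express open lines through closed ones by
Gaussian integration by parts. Put $E=x\Pi$, where $\Pi$ is a projector of rank $N_1$ in dimension
$N_1+N_2$. For an observable $O$, write the coefficient of $N_1N_2$ in $\langle O\rangle$ as
$\int\dd v\,e^{xv}[O]$. The density $[O]$ collects the diagrams with exactly two retarded lines, of
lengths $v$ and $v'=T-v$, and multiplication by $x$ acts on it as $-\partial_v$. With
$p_s=\tr e^{sM}$ and $\hat p_s=\tr\Pi e^{sM}$ we have, for arbitrary lengths,
\begin{equation}
W_2=[\tr\Pi e^{s_1M}(1-\Pi)e^{s_2M}],\qquad W_3=Y-X,\qquad
Y(s_1,s_2)=[\hat p_{s_1}p_{s_2}],\qquad X=[\hat p_{s_1}\hat p_{s_2}].
\end{equation}

Averages of the $p_s$ alone are continuum limits of double Hurwitz numbers, for which we use the
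operator algebra of Refs.\ \cite{op06,johnson15}. Let $\mathcal H$ be the cut-and-join operator,
which adds one chord to a product of traces. The operators
$\mathcal E_{-s}(\sigma)=e^{\sigma\mathcal H/s}p_se^{-\sigma\mathcal H/s}$ and
$\mathcal E_v(0)=v\,\delta/\delta p_v$ belong to a family satisfying
\begin{equation}
\mathcal E_r(z)\mathcal E_s(w)-\mathcal E_s(w)\mathcal E_r(z)=\vs(rw-sz)\,\mathcal E_{r+s}(z+w),
\qquad\vs(z)=2\sinh(z/2).
\label{algebra}
\end{equation}
For $r>0$ one has $\mathcal E_r|0\rangle=0$ and $\langle0|\mathcal E_{-r}=0$. For integer lengths
$\langle0|\mathcal E_0(z)|0\rangle=1/\vs(z)$, which becomes $1/z$ when the lines are divided into
infinitesimal steps. For $v<s_1,s_2$ and $\Sigma=\sigma_1+\sigma_2$, commuting to the right gives
\begin{align}
G&\equiv\frac{\langle0|\mathcal E_{v'}(0)\mathcal E_v(0)\mathcal E_{-s_1}(\sigma_1)
\mathcal E_{-s_2}(\sigma_2)|0\rangle}{vv'}
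=\frac{\vs(\sigma_1v')}{\Sigma vv'}\big\{\vs(\sigma_1v)\vs(\Sigma s_2)+\vs(\sigma_2v)\vs(\Sigma s_2-\Sigma v)\big\}
\nonumber\\
&=\frac{\vs(\sigma_1v')\,\vs(\Sigma v)\,\vs(\Sigma s_2-\sigma_2v)}{\Sigma vv'}.
\label{gen}
\end{align}
Setting $\sigma_j=s_j$, and treating a single trace in the same way, we obtain
\begin{equation}
Z_2(s_1,s_2)\equiv[p_{s_1}p_{s_2}]=\frac{\vs(s_1v')\vs(s_2v')\vs(Tv)}{Tvv'},\qquad
Z_1\equiv[p_T]=\frac{\vs(Tv)\vs(Tv')}{Tvv'}.
\label{closed}
\end{equation}
Retarded and advanced lines play symmetric roles. Hence for $u<v<T/2$ and $u'=T-u$ we have
$Z_2(u',u)=\vs(vu')\vs(v'u')\vs(Tu)/(Tvv')$. At $u=v$ there is also the disconnected term
$P(v)P(v')\delta(u-v)$. The same algebra gives $P(s)=\vs(s^2)/s^2$, in agreement with
Eq.\ (\ref{mean}), and the total weight of the exchanged pairing:
\begin{equation}
\int_0^TW_2\,\dd v=\frac{\langle0|\mathcal E_T(0)\mathcal E_{-s_1}(s_1)\mathcal E_{-s_2}(s_2)|0\rangle}{T}
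=\frac{\vs(Ts_1)\vs(Ts_2)}{T^2}\le P(T).
\label{exch}
\end{equation}

To open the lines, substitute $x\Pi=M-\Phi$ and integrate $\Phi$ by parts:
\begin{equation}
x\langle\hat p_sO\rangle
=\Big\langle\Big(\partial_sp_s-\int_0^sp_up_{s-u}\,\dd u-\mathcal J_s\Big)O\Big\rangle .
\label{loop}
\end{equation}
Here $\mathcal J_s$ is the derivation that sends $p_u$ to $up_{u+s}$ and $\hat p_u$ to
$u\hat p_{u+s}$. A chord with one end on $p_s$ either splits this trace or joins it to another, so
\begin{equation}
\mathcal L_s\equiv(\mathcal Hp_s-p_s\mathcal H)/s=\frac12\int_0^sp_up_{s-u}\,\dd u+\mathcal J_s .
\end{equation}
On products of the $p_u$, the operator in Eq.\ (\ref{loop}) is therefore
$\partial_sp_s-2\mathcal L_s+\mathcal J_s$. Replacing $p_{s_j}$ by $\mathcal L_{s_j}$ amounts to
differentiating $G$ with respect to $\sigma_j$. It follows that $\partial_sp_s-2\mathcal L_s$, for
$s=s_1$ and $s=s_2$, acts on the last form of Eq.\ (\ref{gen}) as
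\begin{equation}
\mathcal D_1=\partial_{v'}-\partial_{\sigma_1},\qquad
\mathcal D_2=\partial_{v'}+\partial_{s_2}-\partial_{\sigma_2},
\end{equation}
after which we set $\sigma_j=s_j$. With $O=p_{s_2}$, Eq.\ (\ref{loop}) reads
$-\partial_vY=\mathcal D_1G+s_2Z_1$, that is,
\begin{equation}
\partial_vY=\frac{\vs(s_1v')\vs(s_2v')\vs(Tv)}{(Tv')^2}+\frac{\vs(s_2v')\,\vs(s_1v'-Tv)}{Tv'},
\qquad v<s_1,s_2 .
\label{dy}
\end{equation}
Each factor $\Pi$ marks a point that must lie on the line of length $v$. As $v\to0$ we thus have
$Y=O(v)$ and $X=O(v^2)$. Likewise $W_2=O(v)$, since that line then has at least two segments.

For $W_2$ we use $x\Pi e^{sM}(1-\Pi)=\Pi(e^{sM}\Phi-\Phi e^{sM})$. Integration by parts gives
\begin{equation}
-\partial_vW_2=\Big(\int_0^{s_1}+\int_0^{s_2}-\int_0^T\Big)\dd u\,Y(u',u)
=-\int_0^{s_1}\Omega(v,u)\,\dd u,\qquad\Omega=Y(u,u')-Y(u',u).
\end{equation}
Because $X$ is symmetric in $s_1$ and $s_2$, $\Omega$ is also the difference between the values of
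$W_3$ for $(s_1,s_2)=(u,u')$ and $(u',u)$. It is therefore symmetric under $v\leftrightarrow u$. It
contains the term $P(v)P(v')\delta(u-v)$, and for $v<u<T/2$ Eq.\ (\ref{dy}) gives
$\partial_v\Omega=-\vs\big((T-2u)v'\big)\vs(Tv)/(Tv')$. Integrating $\Omega$ over the square
$0<u,v<\tau$, with $T=2\tau$, we find
\begin{equation}
W_2(\tau)=\int_0^\tau\dd v\,\Big\{P(v)P(v')
-\frac{4\sinh(\tau v)}{\tau v'^3}\Big(\sinh\big((\tau-v)v'\big)-(\tau-v)v'\Big)\Big\},
\qquad v'=2\tau-v .
\label{w2}
\end{equation}
Its expansion is $\tau+(4/15-1/30)\tau^5+\dots$, in agreement with the value $7/30$ counted above.

For $X$ we apply Eq.\ (\ref{loop}) twice and use $[\hat p_T]=vZ_1/T$:
\begin{equation}
\partial_v^2X=\mathcal D_1\mathcal D_2G
+\Big\{\partial_{s_2}(s_2Z_1)+\frac{s_1}{T}\,\partial_v(vZ_1)\Big\}
-2\int_0^{s_2}(s_2-u)\,Z_2(u',u)\,\dd u .
\label{dx}
\end{equation}
Inside the braces the independent variables are $s_1,s_2,v$. The integral is split at $u=v$ and
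includes the disconnected term. All three terms are sums of exponentials. Put $\eta=T^2/2-Tv$,
$a=1/T-1/v'$ and $c=1/T^2+1/v'^2$. Their coefficients in $Tvv'\partial_v^2X$, bracketed in the order
of Eq.\ (\ref{dx}), are
\begin{align*}
e^{T^2/2}:\quad&\big\{(a-s_2)(a+s_1)-1+c\big\}+\big\{1+s_2(T-\tfrac1T-\tfrac1{v'})-s_1a\big\}
+\big\{-s_2^2+\tfrac{2s_2}T-\tfrac2{T^2}\big\}=\tfrac{2v}{Tv'^2},\\
e^{\eta}:\quad&\big\{1-c-(a-s_2+v)(a+s_1+v)\big\}
+\big\{-1-s_2(v'-\tfrac1T-\tfrac1{v'})+s_1(a+v)\big\}\\
&+\big\{(s_2-v)^2-\tfrac{2(s_2-v)}T+\tfrac2{T^2}-\tfrac{2T}{v'}-\tfrac2{v^2}+\tfrac2{v'^2}\big\}
=-2+\tfrac2{Tv'}-\tfrac2{v^2},\\
e^{\eta+v^2}:\quad&0+0+\big\{\tfrac2{v^2}-\tfrac2{v'^2}\big\},\\
e^{Tv/2\pm(s_2-s_1)v'/2}:\quad&\big\{va-a^2-c\big\}+0+\big\{\tfrac2{v'^2}\big\}=a\big(v-\tfrac2T\big).
\end{align*}
The reciprocal exponentials have the same coefficients, with the sign of every term of degree $\pm2$
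in the lengths reversed. The terms in $e^{\pm(\eta-vv')}$ cancel between the two parts of the
integral. For $s_1=s_2=\tau$ we arrive at
\begin{align}
W_3(\tau)=\int_0^\tau\dd v\,\Big\{&\frac{2\sinh^2(\tau v'/2)\sinh(\tau v)}{(\tau v')^2}
+\frac{2\sinh(\tau v'/2)\sinh(\tau v'/2-\tau v)}{\tau v'}
\nonumber\\
&+(\tau-v)\,\frac{\tau v\cosh(\tau v)-\sinh(\tau v)}{\tau^3v'^2}
-\frac{4v(\tau-v)}{v'^3}\Big(v\rho(2\tau v)+(v'-v)\rho(v^2)\Big)\Big\},
\label{w3}
\end{align}
where $\rho(z)=\{\sinh(\eta+z)-\sinh\eta-z\cosh\eta\}/z^2$ and $\eta=2\tau(\tau-v)$. The expansion
is $\tau^3/3+8\tau^7/105+\dots$. As a further check, for $s_1=s_2=1$ the four-chord term of $Y-X$ is
\[
\frac v3-\frac{v^2}2+\frac{11v^3}{36}-\frac{v^4}{72}-\frac{7v^5}{120}+\frac{v^6}{90}-\frac{v^7}{630}.
\]
Its integral over $0<v<1$ is $47/720$. This is half the four-chord term of $P(2)-P(1)^2$, as required
by the sum rule derived below.

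We turn to long times, for either $\beta$ and any fixed $n$. We shall prove that when all initial
and final lengths equal $\tau=T/n$, every pairing has the same asymptotic weight,
\begin{equation}
W=\Big(\frac{\beta}{2T}\Big)^{n-1}P(T)\,[1+o(1)],\qquad T\to\infty .
\label{equi}
\end{equation}
After division by $e^{\bar k}$, weights become probabilities for a Poisson process of chords. Let
$Q(\xi,\dd\zeta)$ be the probability that the state $\xi$ turns into $\zeta$ with no loop left, and
let $q(\xi)$ be its total mass. Reconnection only rearranges segments, and repeating it restores the
original lines. Hence $Q$ is symmetric with respect to the uniform probability measure $\mu$ on
states. For a single line of length $T$ the probability of no loop is $q_0=e^{-\bar k}P(T)$, and
$q_0\ge\mathrm{const}/T^2$ by Eq.\ (\ref{mean}).

The first step is a sum rule. Join the $n$ lines end to end by $n-1$ joints. After reconnection this
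single line has no loop exactly when the $n$ separate lines have none and their final pairing closes
no cycle with the joints. Such pairings correspond to orderings of the joints, with orientations if
$\beta=1$. There are thus $(2/\beta)^{n-1}(n-1)!$ of them, and their total probability is exactly
$q_0$.

This also bounds the probability of any given final pairing by $q_0$. Choose the joints one by one so
that they close no cycle in either the initial or the given pairing. A free end has at most two
forbidden partners, so this is always possible for $\beta=1$. For $\beta=2$, where an output must be
joined to an input, it can fail only when two exchanged lines remain, and Eq.\ (\ref{exch}) covers
that case. Therefore $q(\xi)=O(q_0)$ uniformly in $\xi$.

The second step shows that $Q$ forgets the initial state. Define a Markov kernel $\mathcal K$ as
follows: draw one chord at random, apply it if it joins two different lines, and otherwise do
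nothing. Let $m$ be the number of Poisson chords that join different lines, and $\bar m\le\bar k$ its
mean. Weighting a Poisson process by $m/\bar m$ is equivalent to adding one independent chord of this
kind (the Mecke formula \cite{last17}). The order of reconnections is irrelevant, so we may apply that
chord first. For any set $\mathcal A$ of loop-free outcomes,
\begin{equation}
(\mathcal KQ)(\xi,\mathcal A)-Q(\xi,\mathcal A)=\big\langle(m-\bar m)\,1_{\mathcal A}\big\rangle/\bar k .
\end{equation}
Since $\langle(m-\bar m)^4\rangle=3\bar m^2+\bar m$, H\"older's inequality bounds the right-hand side
by $O(T^{-1}q_0^{3/4})=O(T^{-1/2}q_0)$, uniformly in $\xi$ and $\mathcal A$. Hence $\mathcal K^jQ$
differs from $Q$ by $O(jT^{-1/2}q_0)$ in total variation.

With lengths measured in units of $T$, the chain $\mathcal K$ does not depend on $T$ and preserves
$\mu$. It is aperiodic because it can stay in place. It is irreducible because one step can re-pair any
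two lines and divide their total length arbitrarily. With probability one its chords eventually connect
all the lines, and its law then has a density. The ergodic theorem for Harris chains \cite{meyn09}
gives $\mathcal K^j(\xi,\cdot)\to\mu$ in total variation for every state with positive lengths. Letting
first $T$ and then $j$ tend to infinity, and using the symmetry of $Q$, we get
$Q(\xi,\dd\zeta)=q(\zeta)\mu(\dd\zeta)+o(q_0)$. The total mass of this relation shows that
$q(\xi)=\bar q+o(q_0)$, where $\bar q=\int q\,\dd\mu$. By dominated convergence,
\begin{equation}
Q(\xi,\cdot)=\bar q\,\mu+o(q_0)\qquad\text{in total variation}.
\label{tv}
\end{equation}
The simplex of lengths has volume $T^{n-1}/(n-1)!$. By the sum rule, the density of $\bar q\mu$ in the
lengths is then $(\beta/2T)^{n-1}q_0[1+o(1)]$ for each pairing.

The last step passes from total variation to the density at one point. Let $m_i$ count the chords
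between lines $i$ and $i+1$, and put $w=\prod_{i<n}m_i/\bar m_i$. Weighting by $w$ is equivalent to
first applying $n-1$ random chords that link the lines in a chain. These create no loop. They produce a
state with a probability density $f$ relative to $\mu$ that is bounded, continuous and independent of
$T$. By symmetry and Eq.\ (\ref{tv}), the weighted outcome has the continuous density
$\int Q(\zeta,\dd\xi')f(\xi')=\bar q+o(q_0)$ at the state $\zeta$. Only connected diagrams have
$w\ne0$. Finally, $\bar m_i\propto T^2$, so $w=1+O(T^{-1/2})$ outside an event of probability
$O(e^{-\mathrm{const}\cdot T})$. By Eq.\ (\ref{bound}) and the Cauchy--Schwarz inequality, that event
contributes less than any power of $1/T$ to the weighted and unweighted densities. The weight $w$ can
therefore be removed, which proves Eq.\ (\ref{equi}).

For $n=2$, Eq.\ (\ref{equi}) gives Eq.\ (\ref{main2}). Substituted into Eq.\ (\ref{cumdef}), it gives
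\begin{equation}
\langle\mathcal T^n\rangle_c\simeq n!\,\theta_n\Big(\frac{\beta}{2nt}\Big)^{n-1}
\frac{P(n\tau)}{P(\tau)^n},\qquad\tau\gg1 .
\label{cumul}
\end{equation}
The limiting forms of $C_2$ and $C_3$ are collected in Table \ref{tbl1}.

\begin{table}
\caption{\label{tbl1}Limiting forms of the correlation functions in units of $t_c/t_q$, with
$\tau=t/t_q$. The terms $\tau$ and $\frac23\tau^3$ are those of Refs.\ \cite{skip04} and
\cite{cherroret09}.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
&\multicolumn{2}{c}{Time-reversal symmetry ($\beta=1$)}&\multicolumn{2}{c}{Broken symmetry ($\beta=2$)}\\
&$\tau\ll1$&$\tau\gg1$&$\tau\ll1$&$\tau\gg1$\\ \hline
$C_2$&$\tau+\frac13\tau^3+\frac25\tau^5$&$e^{2\tau^2}/\sqrt{8\pi}$&$\tau+\frac3{20}\tau^5$&$\tau e^{\tau^2}/8$\\
$C_3$&$\frac23\tau^3+\frac15\tau^5$&$e^{2\tau^2}/\sqrt{8\pi}$&$\frac13\tau^3+\frac{61}{1260}\tau^7$&$\tau e^{\tau^2}/8$\\
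\end{tabular}
\end{ruledtabular}
\end{table}

The earlier growth laws are recovered with their prefactors. The term $W_2=\tau$ says that $C_2$,
divided by its continuous-wave value $2/3g$, grows with slope $3t_c/2\pi^2t_D$ in the variable $t/t_D$.
A Gaussian pulse with $|\psi_0|^2\propto\exp(-4t^2/t_p^2)$ has $t_c=\sqrt{\pi/2}\,t_p$. A rectangular
pulse of length $t_p$ has $t_c=t_D[\sinh(t_p/t_D)-t_p/t_D]/\sinh^2(t_p/2t_D)$. These give exactly the
two slopes of Ref.\ \cite{skip04}. The constant term found there is of order $1/g$ and is subleading in
our limit. For $|\psi_0|^2\propto\exp(-t^2/t_p^2)$ one has $t_c=\sqrt{2\pi}\,t_p$, and the term
$W_3=2\tau^3/3$ becomes Eq.\ (7) of Ref.\ \cite{cherroret09}. Those authors anticipated a partial
cancellation between the corrections to the variance and to the mean. We confirm it: the relative
correction to the cubic law is $(13/10-1)\tau^2=0.3\,\tau^2$. Their samples, with $g$ between about 2
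and 4, followed the cubic law to long delays. Such conductances are too small to test
Eq.\ (\ref{main2}), and we have not attempted a fit.

Equation (\ref{cumul}) also limits the use of steady-state statistics with a time-dependent effective
conductance, proposed in Refs.\ \cite{chabanov04,skip04}. That prescription fixes the ratio
$\langle\mathcal T^3\rangle_c/\langle\mathcal T^2\rangle_c^2$ at its stationary value $12/5$
\cite{nieuw95}. We find instead that the ratio grows without bound, as
$\frac23(4/3)^\beta(\theta_3/t_c^2)\exp(2\tau^2/\beta)$.

The long-time law has a simple meaning in terms of paths. Two paths of duration $t$ have a number of
crossings of order $\tau^2$. When this number is large, their segments are so thoroughly reshuffled that
the pair interferes like one path of duration $2t$, with weight $P(2\tau)$. The point that divides this
path in two can then lie anywhere along it. Both halves reach the detectors at the right time only if it
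lies within $t_c$ of the middle, which has probability $t_c/2t$. With time-reversal symmetry the weight is
shared between two pairings, which accounts for the factor $\beta/2$.

Our formulas are limits at fixed $\tau$. By Eq.\ (\ref{count}), the first neglected vertex has relative
size $\tau^3/\sqrt g$. We therefore expect them to hold for $t\ll t_H^{2/3}t_D^{1/3}$, the range given in
Ref.\ \cite{frahm97} for the mean, although we have not proved a uniform error bound. On this estimate the
correlation reaches unity at $t\simeq t_q[(\beta/2)\ln(t_q/t_c)]^{1/2}\sim t_D\sqrt{g\ln g}$. The linear
law would require $t\sim gt_D$.

In conclusion, the linear growth of long-range correlations in a dynamic speckle pattern ends at
$\sqrt{t_Dt_H}$, well before the Heisenberg time. We have obtained the crossover to all orders in the
number of crossings: in closed form for broken time-reversal symmetry, and as a convergent series when the
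symmetry is preserved, where a closed form remains to be found. In both cases the long-range and
infinite-range correlations become equal beyond the crossover and grow exponentially in $t^2$. All
cumulants of the total transmission are then determined by the pulse spectrum and by the mean transmission
at multiples of the delay.

\end{document}
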